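\documentclass[12pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[fleqn]{amsmath}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\textbf{Generalized Volterra lattices with self-consistent sources: \\
removal of the sources and exact life span of positive solutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the generalized Volterra lattices with self-consistent sources of evolutionary type,
introduced by M\"uller-Hoissen, Chvartatskyi and Toda. For matrix variables and all values of the
two lattice parameters, these systems are Miura images of source-free lattices.
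For scalar Bogoyavlensky lattices of every order, with any number of sources, we then treat the
initial value problem on the whole line for all positive data, without decay or growth assumptions.
The life span in each time direction is exactly the radius of convergence of explicit moment series.
If both life spans are non-zero, the positive solution is unique, analytic in time, and a limit of
determinant solutions. Data of sublinear growth yield global solutions, and this threshold is sharp.
\end{abstract}

\section{Introduction}
The \emph{Volterra lattice equation} \cite{KvM}
\[
   W_t = W_{(1)} \, W - W \, W_{(-1)} \, ,
\]
where $f_{(i)}(j) = f(j+i)$, $j \in \bbZ$, and the \emph{Bogoyavlensky lattices} \cite{Nar,Itoh,Bog}
belong to two families of matrix equations, labelled by integers $k>0$ and $l \neq 0$.
M\"uller-Hoissen, Chvartatskyi and Toda \cite{MCT} extended both families by self-consistent sources,
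using the method of \cite{CDM}. They found two types of extensions. We deal with the second type, in
which the sources obey evolution equations. For the second family it reads
\begin{equation}\label{sys}
\begin{aligned}
  & u_{(k)} - u = w_{(l)} - w \, , \\
  & w_t = u \, w - w \, u_{(k-l)} + q_{(l)} \, r_{(k-l)} - q \, r_{(k-2l)} \, , \\
  & q_t = q_{(l)} + u \, q \, , \qquad r_t = - r_{(-l)} - r \, u \, .
\end{aligned}
\end{equation}
Here $w,u$ are $m \times m$ matrices, $q$ is $m \times n$, $r$ is $n \times m$, and $n$ is the number of
sources. (In \cite[Section~3.3]{MCT}, $w = \varphi_{(k)} - \varphi + I$, $u = \varphi_{(l)} - \varphi$,
and $r$ has the opposite sign.) If $k=1$, we write $W$ for $w$ and solve the first equation by
\begin{equation}\label{u}
   u = \sum_{i=0}^{l-1} W_{(i)} \quad (l>0) \, , \qquad
   u = - \sum_{i=l}^{-1} W_{(i)} \quad (l<0) \, .
\end{equation}
An additive constant in $u$ can be absorbed in $q$ and $r$. For $k=m=1$ and $n=0$, (\ref{sys}) is the
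Bogoyavlensky lattice $W_t = W \sum_{d=1}^p (W_{(d)} - W_{(-d)})$ of order $p=l-1$ if $l>0$, and $p=|l|$ if $l<0$.

The main result of \cite{MCT} is a binary Darboux transformation that turns a source-free solution into
a solution with sources. From a constant seed it produces explicit families of solutions of (\ref{sys}), each with
finitely many parameters. It does not tell whether prescribed initial data lead to a solution, how long
this solution lives, or whether it is unique.

We answer these questions for $k=m=1$, every $l$ and any number $N$ of sources, in the class of
\emph{positive} solutions. Positive data are parametrized by $2N+1$ arbitrary positive sequences,
as many as there are fields. Theorem~\ref{thm:main} gives a necessary and sufficient condition for existence
on a given time interval, uniqueness without any growth condition, and a solution formula. It rests on
Theorem~\ref{thm:miura}, which trades the sources for a larger source-free lattice and holds for all $k,l,m$.

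The closest earlier results concern the Toda lattice. The semi-infinite case is solved by
the moment problem \cite{Ber}. On the whole line, Kotani, Xu and Zhang \cite{KXZ} constructed the flow for a class of unbounded
data. Zhang \cite{Zha} showed that the data of global solutions are exactly those whose half-line spectral measures have all
exponential moments, and proved uniqueness. This essentially covers global solutions of
the source-free Volterra lattice. These works use self-adjoint Jacobi operators, which are not available
for the lattices of higher order or in the presence of sources. For semi-infinite Bogoyavlensky lattices with bounded data, the
moment method and global existence for positive data are known, see \cite{AKV,Osi} and the references in \cite{Osi}.
To our knowledge, Theorem~\ref{thm:main} is new for every source-free lattice of order $p \geq 2$, and for all the
systems with sources. Its uniqueness statement is in the spirit of Widder's theorem on positive solutions of
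the heat equation \cite{Wid}.

Several of our tools are known. Lax operators that are ratios of difference operators define rational reductions of
the Toda hierarchy \cite{BCRR,Tak}, and the link between constrained hierarchies and Darboux chains appears, e.g., in
\cite{Svi}. The elementary factors used below are the ``whirls'' and ``curls'' of \cite{LP}.
Total positivity was applied to finite Kostant-Toda lattices in \cite{GS,KW,ER}. What replaces spectral theory in this
work is a pair of estimates for a closed system of mixed moments, Lemmas~\ref{lem:apriori} and \ref{lem:analytic}.

In Section~\ref{sec:miura} we remove the sources from (\ref{sys}). Section~\ref{sec:ivp} treats the initial value problem.
In Section~\ref{sec:first} the results are transferred to the first family. Section~\ref{sec:concl} states what remains open.

\section{The second family with sources as a source-free lattice}
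\label{sec:miura}
Let $S$ be the shift operator, $S f = f_{(1)} S$, and $T = S^l$. We work with formal series in $T^{-1}$, multiplied by
powers of $S$. Each coefficient of a product of such series is a finite sum. We identify $f S^a$ with the infinite matrix
that has $f(j)$ at position $(j,j+a)$. Set
\begin{equation}\label{M}
   M = I + w \, T^{-1} + \sum_{i \geq 2} q \, r_{(k-il)} \, T^{-i} \, , \qquad L = M S^k \, , \qquad B = T + u \, .
\end{equation}
Thus $M_{j+il,j} = q(j+il) \, r(j+k)$ for $i \geq 2$. For any series $M = \sum_{i \geq 0} m_i T^{-i}$, the Lax equation
$L_t = [B,L]$ reads
\[
   m_{i,t} = (m_{i+1})_{(l)} - m_{i+1} + u \, m_i - m_i \, u_{(k-il)} \, .
\]
For (\ref{M}), the cases $i=0,1$ are the first two equations of (\ref{sys}), and the others are
\begin{equation}\label{tail}
   (q_t - q_{(l)} - u q) \, r_{(k-il)} + q \, (r_t + r_{(-l)} + r u)_{(k-il)} = 0 \, , \qquad i \geq 2 \, .
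\end{equation}
Hence (\ref{sys}) implies the Lax equation.

Let $Z = I + Z_1 T^{-1} + \cdots + Z_p T^{-p}$ with invertible $Z_p$. An $m \times pm$ matrix $\psi$ with $Z \psi = 0$ is a
\emph{fundamental system} of $Z$ if its Casorati matrix $\cC(\psi)$, with block rows
$\psi, \psi_{(-l)}, \ldots, \psi_{(l-pl)}$, is invertible. It suffices to check this at one site of each residue class
modulo $l$. Every solution of $Z \chi = 0$ is then of the form $\psi K$ with $K_{(l)} = K$.

\begin{lemma}\label{lem:fund}
Let $Z_t = (T+v') Z - Z (T+v)$. Then any fundamental system at one time extends to a fundamental system with
$\psi_t = (T+v) \psi$.
\end{lemma}
\begin{proof}
Extend it to a fundamental system $\tilde\psi$ by keeping its Casorati matrix constant at one site of each class.
Since $Z (\partial_t - T - v) = (\partial_t - T - v') Z$, we have $(\partial_t - T - v) \tilde\psi = \tilde\psi A$ with
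$A_{(l)} = A$. Take $\psi = \tilde\psi K$, where $K_t = -AK$ and $K=I$ initially.
\end{proof}

\subsection{A Miura transformation}
Let $N \geq 0$ and $\nu = 2N+1$. For $m \times m$ matrices $y_1,\ldots,y_\nu$ and $u_0,\ldots,u_\nu$, consider the source-free lattice
\begin{equation}\label{chain}
\begin{aligned}
  & u_s - u_{s-1} = (y_s)_{(l)} - y_s \, , \qquad u_\nu = (u_0)_{(k)} \, , \\
  & y_{s,t} = u_s \, y_s - y_s \, (u_{s-1})_{(-l)} \qquad (1 \leq s \leq N) \, , \\
  & y_{s,t} = u_{s-1} \, y_s - y_s \, (u_s)_{(-l)} \qquad (N < s \leq \nu) \, .
\end{aligned}
\end{equation}
We introduce $B_s = T + u_s$ and
\[
   F_s = (I - y_s T^{-1})^{-1} \quad (s \leq N) \, , \qquad F_s = I + y_s T^{-1} \quad (s > N) \, .
\]
Comparing coefficients, in the equation for $F_s^{-1}$ if $s \leq N$, shows that (\ref{chain}) is equivalent to
\begin{equation}\label{F}
   F_{s,t} = B_{s-1} F_s - F_s B_s \, , \qquad B_\nu \, S^k = S^k B_0 \, .
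\end{equation}
The operators $Q = (F_1 \cdots F_N)^{-1}$ and $P = F_{N+1} \cdots F_\nu$ are polynomials in $T^{-1}$ of degree at most $N$ and $N+1$, respectively.

\begin{theorem}\label{thm:miura}
Let $k>0$, $l \neq 0$ and $m$ be arbitrary, and $n = Nm$.
\begin{enumerate}
\item[(a)] Consider a solution of (\ref{chain}) with invertible $y_1,\ldots,y_N$. Then $M = F_1 \cdots F_\nu$ has the form
(\ref{M}), with $w = y_1 + \cdots + y_\nu$, for a solution $(w,u,q,r)$ of (\ref{sys}) with $u=u_0$.
At one time, $q$ may be prescribed to be any fundamental system of $Q$.
\item[(b)] Conversely, consider a solution of (\ref{sys}) that is analytic in $t$, with invertible $\cC(q)$. Let
$Q = I + \cdots + Q_N T^{-N}$ be defined by $Qq=0$, and suppose that the coefficient of $T^{-N-1}$ in $QM$ is invertible.
Then $M = F_1 \cdots F_\nu$ and $u = u_0$ for a solution of (\ref{chain}) that is meromorphic in $t$.
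\end{enumerate}
\end{theorem}
\begin{proof}
(a) By (\ref{F}), $L = M S^k$ satisfies the Lax equation, and $Q_t = B_N Q - Q B_0$. Lemma~\ref{lem:fund} provides a fundamental
system $q$ of $Q$ with $q_t = B_0 q$. Since $QM = P$, we have $(QM)_{j+il,j} = 0$ for $i \geq N+2$. This says that the sequence
$M_{j+il,j}$, $i \geq 2$, solves the recursion defined by $Q$. Hence it equals $q(j+il) \, r(j+k)$ with a unique matrix $r(j+k)$,
and $M$ has the form (\ref{M}). The Lax equation now gives the first two equations of (\ref{sys}) and (\ref{tail}).
As $\cC(q)$ is invertible, (\ref{tail}) yields the equation for $r$.

(b) We use the usual factorization by solutions. Let $\psi = (\psi^1,\ldots,\psi^p)$, with $m \times m$ blocks, be an analytic
fundamental system of some $Z$, with $\psi_t = (T+v) \psi$. After multiplying $\psi$ by a generic constant matrix, none of the
countably many leading principal minors of the matrices $\cC(\psi)(j)$ vanishes identically in $t$. Put
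\[
   c = \psi^1 \, (\psi^1_{(-l)})^{-1} \, , \qquad G = I - c \, T^{-1} \, , \qquad \tilde v = v + c_{(l)} - c \, .
\]
Division gives $Z = \tilde Z G + R \, T^{-p}$, and $Z \psi^1 = G \psi^1 = 0$ implies $R=0$. The operator
$G_t - (T + \tilde v) G + G (T+v)$ contains only a term in $T^{-1}$ and annihilates $\psi^1$, so it vanishes. Therefore
$(G\psi^2,\ldots,G\psi^p)$ is annihilated by $\tilde Z$ and evolves with $T + \tilde v$. Its Casorati minors are
quotients of those of $\psi$, so the step can be repeated until $Z$ is completely factorized.

For $Z=Q$, $\psi=q$ and $v=u$, this produces $F_1,\ldots,F_N$ satisfying (\ref{F}), with $u_N = u - (Q_1)_{(l)} + Q_1$.
By (\ref{M}) and $Qq=0$, $P = QM$ has degree $N+1$. It satisfies $P_t = B_N P - P \, (T + u_{(k)})$.
By Lemma~\ref{lem:fund}, the same procedure applies to $Z=P$ with $v = u_{(k)}$. It produces $F_\nu,\ldots,F_{N+1}$ and ends with the
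potential $u_{(k)} - (P_1)_{(l)} + P_1$. This equals $u_N$, because $P_1 = w + Q_1$ and $u_{(k)} - u = w_{(l)} - w$.
\end{proof}

\subsection{The scalar case}
Let $k=m=1$, let $u_0$ be given by (\ref{u}), and arrange the $y_s$ in a single sequence, $Y_{\nu j+s} = y_s(j)$. With $i = \nu j + s$,
\[
   u_s(j) = Y_{i+1} + \cdots + Y_{i+\nu l} \quad (l>0) \, , \qquad
   u_s(j) = - ( Y_{i+\nu l+1} + \cdots + Y_i ) \quad (l<0) \, .
\]
Inserting this in (\ref{chain}), we obtain the Lotka-Volterra lattice
\begin{equation}\label{LV}
   Y_{i,t} = Y_i \sum_{d=1}^{p_i} ( Y_{i+d} - Y_{i-d} ) \, .
\end{equation}
Here $p_i = \nu |l| - 1$ if $l>0$ and $s>N$, or if $l<0$ and $s \leq N$. Otherwise $p_i = \nu |l|$.
Since $p_i$ has period $\nu$, the coupling in (\ref{LV}) is antisymmetric. For example, the Volterra lattice with one source
($l=2$, $N=1$) corresponds to the repeating ranges $6,5,5$.

\begin{remark}
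For $m=1$ and arbitrary $k,l$, let the $y_s$ be periodic in $j$, with a period coprime to $k$. Then $w - \bar w = \varphi_{(k)} - \varphi$,
with the mean value $\bar w$ and a periodic $\varphi$. With $u_0 = \varphi_{(l)} - \varphi$, (\ref{chain}) is a finite system of
ordinary differential equations that preserves the signs of the $y_s$. Summing the Lax equation for $m_1=w$ over a period,
\[
   \frac{d}{dt} \sum_j w = \sum_j (\varphi_{(k)} - \varphi)(\varphi_{(l)} - \varphi - \varphi_{(k)} + \varphi_{(k-l)}) = 0 \, ,
\]
because $\sum_j \varphi \, \varphi_{(a)}$ is even in $a$. Hence periodic data $y_s>0$ lead to global solutions of (\ref{sys}).
\end{remark}

\section{The initial value problem for Bogoyavlensky lattices with sources}
\label{sec:ivp}
In this section $k=m=1$, all variables are real, there are $N$ sources, and $u$ is given by (\ref{u}). We exclude the trivial
case $l=1$, $N=0$, and write $\eps = \mathrm{sgn}\, l$. Solutions are assumed to be continuously differentiable in $t$ at each site.
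Nothing is assumed about their behavior as $|j| \to \infty$.

\subsection{Positive data and their life span}
We call a triple $(W,q,r)$ \emph{positive} if its series $M$ can be written as $F_1 \cdots F_\nu$ with $\eps y_s > 0$ for all $s$.
By the proof of Theorem~\ref{thm:miura}(a), every choice of such sequences $y_s$ occurs. A solution is called positive if it is
positive at each time. We do not require that the factorizations at different times be related.

\begin{example}
For $N=0$, positivity means $\eps W>0$. This persists along every solution, since $W_t$ is a multiple of $W$.
For $N=1$ and $l>0$, put
\[
   c = q/q_{(-l)} \, , \qquad P_1 = W - c \, , \qquad P_2 = q \, r_{(1-2l)} - c \, W_{(-l)} \, .
\]
Then $(1 - cT^{-1}) M = 1 + P_1 T^{-1} + P_2 T^{-2}$, and the inequalities
\[
   c > 0 \, , \qquad P_1 > 0 \, , \qquad 0 < 4 P_2 \leq P_1 \, (P_1)_{(-l)}
\]
imply positivity. Indeed, with $\beta = P_2/(P_1 (P_1)_{(-l)})$, the recursion $\theta = 1 - \beta/\theta_{(-l)}$ maps
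$[\frac12,1]$ into $[\frac12,1)$. By compactness it has a solution on $\bbZ$ with values in $[\frac12,1)$. Take
$y_1 = c$, $y_2 = (1-\theta) P_1$ and $y_3 = \theta P_1$.
\end{example}

The operator $\Lambda = L^l$ is given by
\begin{equation}\label{Lambda}
   \Lambda = M M_{(1)} \cdots M_{(l-1)} \, T \quad (l>0) \, , \qquad
   \Lambda = M_{(-1)}^{-1} \cdots M_{(l)}^{-1} \, T \quad (l<0) \, .
\end{equation}
In both cases $\Lambda = T + u + J \, T^{-1} + \cdots$ with some function $J$. Along solutions, $\Lambda_t = [B,\Lambda]$.
We order each residue class $j + l \bbZ$ by the integer $n$ in $j + ln$. On such a class, $\Lambda$ is a \emph{Hessenberg matrix}:
it has ones on the superdiagonal and zeros above it. Its upper triangular part is $B$.

Given initial data, restrict $\Lambda$ to the sites $j, j \pm l, j \pm 2l, \ldots$, and let $\mu^\pm_a(j)$ be the $(j,j)$ entry of the
$a$-th power of this restriction. It is a polynomial in finitely many of the initial values. We define
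\begin{equation}\label{tpm}
   \Psi_j^\pm(x) = \sum_{a \geq 0} \mu^\pm_a(j) \, \frac{x^a}{a!} \, , \qquad
   t_\pm = \inf_{j \in \bbZ} \, \big( \mbox{radius of convergence of } \Psi^\pm_j \big) \, .
\end{equation}

For the solution formula, fix a positive factorization of the initial data and replace $y_s(j)$ by zero for $|j|>R$. The resulting operator
$\Lambda^R$ differs from $T$ in finitely many entries. Choose a finite interval that contains $j$ and the row and column indices of
these entries, and let $H^R$ be the restriction of $\Lambda^R$ to the sites of $j + l \bbZ$ in this interval. Let $\tau^R(j,t)$ be the
leading principal minor of $\exp(t H^R)$ that ends at the site $j$.

\begin{theorem}\label{thm:main}
Let positive initial data be given at $t=0$.
\begin{enumerate}
\item[(i)] Let $0 < t_1 \leq \infty$. A positive solution of (\ref{sys}) with these data exists on $[0,t_1)$ if and only if $t_1 \leq t_+$.
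It exists on $(-t_1,0]$ if and only if $t_1 \leq t_-$.
\item[(ii)] If $t_+>0$ and $t_->0$, there is a positive solution on $(-t_-,t_+)$, and it is real analytic in $t$. Every positive solution
with the same data, on an interval containing $0$, agrees with it where both are defined.
\item[(iii)] This solution satisfies, locally uniformly on $(-t_-,t_+)$,
\[
   W(j+l,t) = \lim_{R \to \infty} \, \partial_t \log \frac{\tau^R(j+1,t)}{\tau^R(j,t)} \, .
\]
\end{enumerate}
\end{theorem}

In particular, a global positive solution exists if and only if all $\Psi_j^\pm$ are entire. For $N=0$ the theorem describes
\emph{all} real solutions with the given data.

\begin{remark}\label{rem:sign}
Let $\chi = \pm 1$ be a sequence with $\chi_{(l)} = -\chi$. The substitution
$(W,q,r,t) \mapsto (-W, \chi q, \chi_{(-1)} r, -t)$ preserves (\ref{sys}) and changes the signs of all $y_s$.
So the theorem also covers data with $\eps y_s<0$, with time reversed.
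\end{remark}

A matrix is \emph{totally nonnegative} if all its minors are nonnegative.

\begin{lemma}\label{lem:pos}
For a positive triple, $\Lambda$ is totally nonnegative on each residue class, and $J>0$. Moreover, $q$ is a fundamental system of
the operator $Q$ of any positive factorization.
\end{lemma}
\begin{proof}
By (\ref{Lambda}), $\Lambda T^{-1}$ is a product of $\nu |l|$ factors $1 + aT^{-1}$ or $(1 - aT^{-1})^{-1}$, where each $a$ is a shift of
some $|y_s|$. A factor of the first kind is bidiagonal. One of the second kind is conjugate, by a positive diagonal matrix, to the lower
triangular matrix of ones. Both are totally nonnegative, and the Cauchy-Binet formula proves the first claim. Since the product is not a single
bidiagonal factor, $J>0$.

Let $N \geq 1$. If $l<0$, we conjugate with $\chi$, so we may assume $y_s>0$. Then $Q^{-1}$ and $P$ are totally nonnegative. In any class,
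with any choice of origin, consider the columns $0,\ldots,N-1$ and $N$ consecutive rows, all $\geq N+1$.
These columns of $Q^{-1}$ solve $(Q\psi)_n = 0$ for $n \geq N$, and they form a unit triangular matrix in the rows $0,\ldots,N-1$.
So the minor of $Q^{-1}$ under consideration is non-zero, hence positive. By the Cauchy-Binet formula, the same minor of $M = Q^{-1}P$
is at least as large. By (\ref{M}), it is the product of a Casorati determinant of $q$ and one of $r$. Hence all of these are non-zero.
Now $(QM)_{n,n'}=0$ for $n \geq 2N+1$ and $0 \leq n' < N$ gives $(Qq)_n = 0$ for these $n$. The origin was arbitrary, so $Qq=0$.
\end{proof}

\subsection{Totally nonnegative solutions of the Kostant-Toda lattice}
\label{subsec:KT}
Let $H(t) = (H_{nn'})_{n,n' \in \bbZ}$ be any Hessenberg solution of the full Kostant-Toda lattice $H_t = [B,H]$, where $B$ is the
upper triangular part of $H$. We cut $\bbZ$ between $-1$ and $0$ and write
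\[
   H = \begin{pmatrix} A & E \\ C & D \end{pmatrix} , \qquad
   B = \begin{pmatrix} B_A & E \\ 0 & B_D \end{pmatrix} , \qquad E = e_{-1} \, e_0^\top \, ,
\]
with the standard basis vectors $e_n$. Then
\[
   A_t = [B_A,A] + EC \, , \qquad D_t = [B_D,D] - CE \, , \qquad C_t = B_D C - C B_A \, .
\]
We introduce moments and mixed moments,
\[
   \mu_a = e_0^\top D^a e_0 \, , \qquad \kappa_{ab} = e_0^\top D^a \, C \, A^b \, e_{-1} \, .
\]
These are finite sums, and $\kappa_{00} = H_{0,-1}$. The Hessenberg form implies $e_0^\top B_D = e_0^\top D$, $B_A e_{-1} = A e_{-1}$ and
$B_D e_0 = H_{00} \, e_0$. Hence the product rule gives
\begin{align}
  \mu_{a,t} &= \mu_{a+1} - H_{00} \, \mu_a - \sum_{i+i'=a-1} \kappa_{i0} \, \mu_{i'} \, , \label{mu} \\
  \kappa_{ab,t} &= \kappa_{a+1,b} - \kappa_{a,b+1} - \sum_{i+i'=a-1} \kappa_{i0} \, \kappa_{i'b}
                   + \sum_{i+i'=b-1} \kappa_{ai} \, \kappa_{0i'} \, . \label{kappa}
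\end{align}
The \emph{reflection} $H_{nn'}(t) \mapsto H_{-1-n',-1-n}(-t)$ preserves the equation and total nonnegativity. It exchanges the two
half-lines, and $\kappa_{ab}$ with $\kappa_{ba}$.

For the rest of this subsection, let $H(t)$ be totally nonnegative with positive subdiagonal. Its $2 \times 2$ minors give
$H_{0,-1} H_{nn'} \leq H_{n,-1} H_{0n'}$ for $n \geq 0 > n'$. As $A$ and $D$ have nonnegative entries, it follows that
\begin{equation}\label{ineq}
   0 \leq \kappa_{00} \, \kappa_{ab} \leq \kappa_{a0} \, \kappa_{0b} \, , \qquad 0 \leq \kappa_{00} \, \mu_a \leq \kappa_{a0} \, .
\end{equation}

\begin{lemma}\label{lem:apriori}
If $H$ is defined on $[0,t_1]$, then $\sum_{a \geq 0} \kappa_{a0}(t) \, x^a/a!$ is bounded on the triangle $x,t \geq 0$, $x+t \leq t_1$.
\end{lemma}
\begin{proof}
Let $\alpha$ and $\beta$ be the maxima of $\kappa_{00}$ and $\kappa_{01}/\kappa_{00}$ on $[0,t_1]$. By (\ref{kappa}) and (\ref{ineq}),
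\[
   \kappa_{a0,t} \geq \kappa_{a+1,0} - \beta \, \kappa_{a0} - \sum_{i+i'=a-1} \kappa_{i0} \, \kappa_{i'0} \, .
\]
Convergence is not yet known, so we work with a partial sum $f(x,t) = \sum_{a=0}^p \kappa_{a0}(t) \, x^a/a!$. It is positive and
nondecreasing in $x$. The Beta integral gives
\[
   f_t - f_x \geq - \beta f - \int_0^x f(\xi,t) \, f(x-\xi,t) \, d\xi \geq - \big( \beta + x \, f(x/2,t) \big) \, f(x,t) \, ,
\]
where we used that one of $\xi$ and $x-\xi$ is at most $x/2$. Let $K(h)$ be the maximum of $f$ on the part of the triangle with $x \leq h$.
Integrating the last inequality along the segment from $(x,t)$ to $(0,t+x)$, where $f \leq \alpha$, we obtain
\begin{equation}\label{double}
   K(h) \leq \alpha \, \exp \big( \beta h + \tfrac12 h^2 K(h/2) \big) \, .
\end{equation}
Choose $h_0>0$ with $\beta h_0 + \alpha h_0^2 \leq \log 2$. For $h \leq h_0$, (\ref{double}) shows that $K(h/2) \leq 2\alpha$ implies
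$K(h) \leq 2\alpha$. Since $K(h) \to \alpha$ as $h \to 0$, it follows that $K(h_0) \leq 2\alpha$. Neither $h_0$ nor this bound depends on $p$.
Finitely many further applications of (\ref{double}) bound $K(t_1)$ independently of $p$.
\end{proof}

\begin{lemma}\label{lem:analytic}
If $H$ is defined on an open interval, all its entries are real analytic there. In particular, $H$ is determined by its value at one time.
\end{lemma}
\begin{proof}
Fix a compact subinterval. Lemma~\ref{lem:apriori}, its reflection and (\ref{ineq}) provide $K,\delta>0$ such that, on this subinterval,
\[
   0 \leq \kappa_{ab}(t) \leq K \, (a+b)! \, \delta^{-a-b} \qquad \mbox{for all } a,b \geq 0 \, .
\]
Put $c = 2/\delta + K \delta$ and $\Phi_n(\theta) = K \, n! \, \delta^{-n} (1-c\theta)^{-n-1}$. Since $\sum_{i+i'=n-1} i! \, i'! \leq n!$,
each Taylor coefficient at $\theta=0$ of $\Phi_n'$ is at least as large as that of
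\[
   2 \, \Phi_{n+1} + \sum_{i+i'=n-1} \Phi_i \, \Phi_{i'} \, .
\]
Let us call $a+b$ the degree of $\kappa_{ab}$. For $a+b=n$, the two sums in (\ref{kappa}) together contain exactly one product with degrees $(i,i')$
for each pair with $i+i'=n-1$. Differentiating (\ref{kappa}) repeatedly, induction on $p$ therefore yields
\[
   | \partial_t^p \kappa_{ab}(t) | \leq \Phi_n^{(p)}(0) = K \, \delta^{-n} c^p \, (n+p)! \leq K \, (2/\delta)^n \, n! \, (2c)^p \, p! \, .
\]
So all $\kappa_{ab}$ are analytic, for every position of the cut. This includes the subdiagonal of $H$. The diagonal is analytic because
$H_{nn,t} = H_{n+1,n} - H_{n,n-1}$. Furthermore, $\kappa_{a0}$ equals $H_{a,-1}$ plus a polynomial in entries closer to the diagonal.
By induction, all entries are analytic. Their Taylor coefficients at a given time are polynomials in the entries at that time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
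By Lemma~\ref{lem:pos}, Section~\ref{subsec:KT} applies to every positive solution, with $H$ the restriction of $\Lambda$ to a residue class.
If the index $0$ corresponds to the site $j$, then $\mu_a(0) = \mu_a^+(j)$ and $H_{00} = u(j)$.
Estimates for negative times follow from those for positive times by reflection.

\paragraph{Necessity.}
Let a positive solution exist on $[0,t_1)$. Lemma~\ref{lem:apriori} and (\ref{ineq}) show that $\Psi_j^+(x) < \infty$ for all $j$ and
$0 \leq x<t_1$. Hence $t_1 \leq t_+$.

\paragraph{Existence.}
Let $Y^R$ solve (\ref{LV}) with the truncated initial data. This is a finite system. It preserves signs and, by antisymmetry, the sum
$\sum_i Y_i^R$. Hence $Y^R$ exists for all $t$. By (\ref{F}), the corresponding $\Lambda^R(t)$ solves the Kostant-Toda lattice on each class.
Its entries are nonnegative, and it differs from $T$ in a fixed finite set of entries. So
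$\Psi(x,t) = \sum_a \mu_a(t) \, x^a/a! = e_0^\top e^{xD(t)} e_0$ is entire in $x$ and may be differentiated termwise.
By (\ref{mu}), $\Psi_t \leq \Psi_x - u^R(j,t) \, \Psi$ for $x \geq 0$. Integration along $x+t = \mathrm{const}$ gives
\begin{equation}\label{upper}
   \Psi(x,t) \, \exp \int_0^t u^R(j,t') \, dt' \leq \Psi(x+t,0) \leq \Psi_j^+(x+t) \, , \qquad x,t \geq 0 \, .
\end{equation}
The second inequality holds because the entries of $\Lambda$ are polynomials in the $|y_s|$ with nonnegative coefficients.

We have $\Psi(0,t)=1$. Thus, for $t<t_+$, the integrals $\int_0^t u^R(j,t') \, dt'$ are bounded independently of $R$. By (\ref{u}), each $|Y_i^R|$
is dominated by some $u^R(j)$, so the same holds for $\int_0^t |Y_i^R| \, dt'$. By (\ref{LV}), $\log |Y_i^R|$ and its derivative are then bounded
on compact subsets of $[0,t_+)$, uniformly for large $R$. The Arzel\`a-Ascoli theorem and a diagonal argument yield a subsequence that converges to
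a solution of (\ref{LV}) on $[0,t_+)$ with $\eps Y_i>0$. The same works on $(-t_-,0]$, with a common subsequence.

Theorem~\ref{thm:miura}(a) turns the limit into a positive solution of (\ref{sys}). By Lemma~\ref{lem:pos}, we can prescribe the given initial
value of $q$. That of $r$ is then also attained, since $M$ and $q$ determine $r$. This proves (i) and the existence claim in (ii).

\paragraph{Uniqueness.}
Let $t_\pm>0$, and let $(\tilde W,\tilde q,\tilde r)$ be another positive solution with the same data. If $0$ is an end point of its interval,
we continue it beyond $0$ by the solution just constructed. So we may assume that both are defined on an open interval around $0$.
Lemma~\ref{lem:analytic} gives $\tilde\Lambda = \Lambda$, and hence $\tilde B = B$.

The series $X = L^{-1} \tilde L = 1 + O(T^{-1})$ commutes with $\Lambda$ and satisfies $X_t = [B,X]$ and $X(0)=1$. Suppose that $c \, T^{-i}$ is the first
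term of $X-1$ that does not vanish identically. The leading coefficient of a series that commutes with $\Lambda$ is $l$-periodic. So $c$ commutes
with $\Lambda$ and $B$. Then
\[
   X' = X - 1 - c \, \Lambda^{-i} = c' \, T^{-i-1} + \cdots
\]
commutes with $\Lambda$, so that also $c'_{(l)} = c'$. The coefficient of $T^{-i}$ in $X'_t - [B,X'] = - c_t \, \Lambda^{-i}$ now gives $c_t=0$.
Hence $c=0$, a contradiction. We conclude that $\tilde M = M$, and in particular $\tilde W = W$.

By Lemma~\ref{lem:pos}, $q$ and $\tilde q$ are fundamental systems of the same $Q$. Thus $\tilde q = qK$ with $K_{(l)}=K$. The evolution equation for
$q$ and $\tilde q$ implies $K_t=0$. Hence $\tilde q = q$, and then $\tilde r = r$.

\paragraph{Analyticity.}
For the constructed solution, put $\Lambda_s = (F_1 \cdots F_s)^{-1} \Lambda \, (F_1 \cdots F_s)$. Its upper triangular part is $B_s$, and
$\Lambda_{s,t} = [B_s,\Lambda_s]$ by (\ref{F}). The conjugation permutes the factors of $L$ cyclically, up to shifts. So $\Lambda_s$ is totally
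nonnegative with positive subdiagonal, as in Lemma~\ref{lem:pos}. By Lemma~\ref{lem:analytic}, all $u_s$ are analytic. By (\ref{chain}), so are the $y_s$.
The construction in Theorem~\ref{thm:miura}(a) then shows that $W,q,r$ are analytic. This completes (ii).

\paragraph{The solution formula.}
Here we use the factorization method for the finite Toda lattice \cite{Sym}. The block $H^R(t)$ of $\Lambda^R(t)$ solves the finite
Kostant-Toda lattice. Let $U_t = BU$ with $U(0)=1$. Then $U$ is upper triangular and $H^R(t) = U H^R(0) \, U^{-1}$. The matrix
$G = \exp(t H^R(0)) \, U^{-1}$ satisfies $G_t = G \, (H^R(t) - B)$, so it is unit lower triangular. Hence the leading principal minors of
$\exp(t H^R(0))$ are those of $U$, and
\[
   \partial_t \log \tau^R(j,t) = \sum_{n \geq 0} u^R(j-nl,t) \, .
\]
Since $u_{(1)} - u = W_{(l)} - W$, the difference of these sums for $j+1$ and $j$ telescopes to $W^R(j+l,t)$. By the existence proof, every subsequence
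of $W^R$ has a further subsequence that converges to the $W$ of a positive solution. By uniqueness, the whole sequence converges. \hfill $\Box$

\subsection{Growth conditions}
Let $h(\xi) = (1+\xi)^{N+1} (1-\xi)^{-N}$ if $l>0$, and $h(\xi) = (1+\xi)^N (1-\xi)^{-N-1}$ if $l<0$. For positive initial data we set
\[
   \Gamma = \inf_{0<\xi<1} \frac{h(\xi)^{|l|}}{\xi} \, , \qquad
   \sigma_\pm = \limsup_{j \to \infty} \frac{|W(\pm \eps j,0)|}{j} \, .
\]

\begin{corollary}\label{cor:growth}
\begin{enumerate}
\item[(a)] $1/t_\pm \leq e \, |l| \, \Gamma \, \sigma_\pm$. In particular, positive data with $W(j,0) = o(|j|)$ have a unique positive solution, and it is global.
\item[(b)] For bounded $W(\cdot,0)$, we have $\sup_{j,t} |W(j,t)| \leq \Gamma \, \sup_j |W(j,0)|$.
\item[(c)] If $c>0$ and $J(ln,0) \geq c^2 n^2$ for all large $n$, then $t_+ \leq 2/c$.
\end{enumerate}
\end{corollary}
\begin{proof}
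The moment $\mu_a^\pm(j)$ is a homogeneous polynomial of degree $a$ in the $|y_s|$, with nonnegative coefficients. It involves only sites within a
bounded distance of the segment from $j$ to $j \pm la$. If all $|y_s|$ equal $1$, then $\Lambda = T \, h(T^{-1})^{|l|}$, and the moment is at most the
coefficient of $\xi^a$ in $h(\xi)^{|l|a}$. This is at most $\Gamma^a$. Since $|y_s| \leq |W|$, we obtain
$\mu_a^\pm(j) \leq (\Gamma \max |W|)^a$, with the maximum taken over those sites. Now $a! \geq (a/e)^a$ proves (a).

Let $W_* = \sup_j |W(j,0)|$. In (\ref{upper}) we have $\Psi(x,t) \geq \exp(x \, u^R(j,t))$ and $\Psi_j^+(x+t) \leq \exp(\Gamma W_* (x+t))$.
Letting $x \to \infty$ gives $u^R \leq \Gamma W_*$ for $t \geq 0$, and for $t \leq 0$ by reflection. By (\ref{u}), this proves (b).

The term in $\mu^+_{2a}(0)$ that takes $a$ steps up and then $a$ steps down is
\[
   \prod_{n=1}^a J(ln,0) \geq \mathrm{const} \cdot c^{2a} (a!)^2 \geq \mathrm{const} \cdot (c/2)^{2a} \, (2a)! \, ,
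\]
with a positive constant. This proves (c).
\end{proof}

\begin{example}
Suppose that, as $\eps j \to \infty$, all $|y_s(j,0)|$ lie between two positive multiples of $|j|^\alpha$. The function $J$ is a non-zero quadratic form
in nearby values of the $|y_s|$, with nonnegative coefficients. So there are three cases, whatever the data at the other end of the lattice.
For $\alpha<1$, a positive solution exists for all $t \geq 0$. For $\alpha=1$, the life span $t_+$ is positive and finite.
For $\alpha>1$, there is no positive solution on any interval $[0,t_1)$.
\end{example}

\section{On the first family of generalized Volterra lattices}
\label{sec:first}
For the first family, the extension of the second type is \cite[Section~2.3]{MCT}
\begin{equation}\label{first}
\begin{aligned}
  & (g \, g_{(k)}^{-1})_t + (g \, g_{(l)}^{-1})_{(k-l)} - g \, g_{(l)}^{-1} = - (\hat q \, \tilde r_{(k)})_t \, , \\
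  & \hat q_t = g \, g_{(l)}^{-1} \, \hat q_{(l)} \, , \qquad \tilde r_t = - (\tilde r \, g)_{(-l)} \, g^{-1} \, ,
\end{aligned}
\end{equation}
with the lattice variable $V = g \, g_{(1)}^{-1}$. We set
\begin{equation}\label{gauge}
   u = - g^{-1} g_t \, , \quad q = g^{-1} \hat q \, , \quad r = - \tilde r \, g \, , \quad
   w^\circ = g^{-1} g_{(k-l)} \, , \quad w = w^\circ + q \, r_{(k-l)} \, .
\end{equation}
The equations for $\hat q$ and $\tilde r$ become those for $q$ and $r$ in (\ref{sys}). Given these, the equation for $w$ is equivalent to
\begin{equation}\label{w0}
   w^\circ_t = u \, w^\circ - w^\circ \, u_{(k-l)} \, ,
\end{equation}
which holds identically by (\ref{gauge}). Multiplied by $g^{-1}$ from the left and by $g_{(k)}$ from the right, the first equation of (\ref{first}) becomes
\[
   u_{(k)} - u - w^\circ_{(l)} + w^\circ = q_{(l)} \, r_{(k)} - q \, r_{(k-l)} \, ,
\]
and this is the first equation of (\ref{sys}). So (\ref{gauge}) maps solutions of (\ref{first}) to solutions of (\ref{sys}).

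Conversely, take a solution of (\ref{sys}) whose initial data $(w,q,r)$ arise in this way, and define $g$ by $g_t = -gu$ with the given initial value.
Both $w - q \, r_{(k-l)}$ and $g^{-1} g_{(k-l)}$ solve the linear equation (\ref{w0}), so they agree for all $t$. We thus recover a solution of (\ref{first}).

For $k=m=1$, $u$ in (\ref{gauge}) differs from (\ref{u}) by a function of $t$. This is removed by multiplying $g$ by a function of $t$, which does not
change $V$, $\hat q$ or $\tilde r$. Calling $(V,\hat q,\tilde r)$ positive if $(W,q,r)$ is positive, we have shown the following.

\begin{corollary}
For $k=m=1$, statements (i) and (ii) of Theorem~\ref{thm:main} hold for the first family with sources, in the variables $(V,\hat q,\tilde r)$.
Statement (iii) and Corollary~\ref{cor:growth} hold with $W$ given by (\ref{gauge}).
\end{corollary}

The cases $l=2$ and $l=-1$ are the Volterra and the modified Volterra lattice with sources, the two examples worked out in \cite{MCT}.
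Without sources, the latter has $W = U U_{(1)}$ with $U = V^{-1}$, and data $U>0$ are covered by Remark~\ref{rem:sign}.

\section{Conclusions}
\label{sec:concl}
Sources of the second type can be removed from the generalized Volterra lattices by a Miura transformation. For scalar Bogoyavlensky lattices,
the resulting factorization singles out a class of positive data that is as large as a set of $2N+1$ free sequences. Within this class we
determined the life span exactly, and we obtained every solution on an open time interval as a limit of determinant solutions.
Lemmas~\ref{lem:apriori} and \ref{lem:analytic} do not use the special form of the Lax operator. They apply to every totally nonnegative solution
of the full Kostant-Toda lattice on $\bbZ$ with positive subdiagonal.

Several questions remain. If $t_-=0<t_+$, we proved forward existence but not uniqueness. Theorem~\ref{thm:main} says nothing about solutions
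with sources that are not positive, and the Darboux transformation of \cite{MCT} need not produce positive ones. For $k>1$ we obtained global
solutions only for periodic data, and for matrix variables only the Miura transformation. Sources of the first type have not been considered.

\end{document}
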